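# Thermal breakdown of the linear spin spectrum in infinite-range quantum spin glasses in a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the low-frequency local spin spectrum of the infinite-range Ising spin glass in transverse and longitudinal fields, at nonzero temperature $T$ and at any distance from the quantum critical point. The linear spectral density found in earlier work survives only above the frequency $\gamma=(2\pi/3)xT\propto T^2$, where $x$ is the breakpoint of the Parisi function. At lower frequencies the spectral density varies as $\omega^a$, with $a<1/2$ fixed by $x$. A closed formula describes both regimes and the crossover between them. The derivation uses the exact single-site theory, with no Landau expansion. It also gives the coefficient of the $T^3$ specific heat and the Lyapunov exponent $5\gamma/4$. The marginal state of the spherical quantum $p$-rotor model has the same crossover, with a different relation to its breakpoint.

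## I. Introduction

Rydberg atom arrays used for optimization [1] realize frustrated Ising magnets, with the laser drive and detuning acting as transverse and longitudinal fields. Their infinite-range counterpart is

$$H=\sum_{i<j}J_{ij}Z_iZ_j-g\sum_iX_i-h\sum_iZ_i ,\tag{1.1}$$

where the $J_{ij}$ are independent centered Gaussians of variance $J^2/N$. We take $g>0$ and set $J=\hbar=k_B=1$.

Tikhanovskaya, Sachdev and Samajdar [2] studied (1.1) with the Landau action of Ref. [3], which applies near the quantum critical point. They found full replica symmetry breaking and, at $T=0$, a spectral density linear in frequency, also for $h\neq0$. Andreanov and Müller [4] had derived the linear law throughout the $h=0$ glass from marginal stability, building on Ref. [5]. The replica equations have also been solved by imaginary-time Monte Carlo [6], and recast on the Keldysh contour to describe aging [7]. On the mathematical side, a Parisi formula for the free energy is now established [8].

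Power laws other than the linear one are known when dissipation is supplied from outside. The classical spin glass with Langevin dynamics relaxes with a temperature-dependent exponent [9], which can be computed from statics [10]. A marginal quantum glass coupled to an Ohmic bath has a $\sqrt\omega$ spectrum [11].

The Hamiltonian (1.1) has no bath. Here we show that at any $T>0$ it generates its own friction, and that the linear law then fails at low frequency. At low $T$ the strength of this friction is fixed by replica symmetry breaking alone. We are not aware of an earlier determination of this friction or of the resulting spectrum.

### A. Main results

Let $\chi(\omega)$ be the averaged retarded susceptibility of $Z_i$ in a pure state at $N=\infty$. This is the function $Q_r(\omega)$ of Ref. [2]. Let $B$ be the slope of $\operatorname{Im}\chi$ at $T=0$, and let $x$ be the point at which the Parisi function $q(u)$ reaches its plateau $q_{EA}$.

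Our results are derivations within the replica method, not mathematical theorems about finite $N$. They use two standard inputs.

1. The function $q(u)$ increases continuously just below $x$, as found in Refs. [2,4,6]. This is what we mean by the glass phase.
2. The auxiliary single-spin problem is regular. It relaxes to equilibrium, and its response functions are bounded and continuous at zero frequency, uniformly as $T\to0$. This is the local Fermi liquid property of the delocalized spin-boson model [12]. Section II B explains why the localized phase is excluded.

For all $g$ and $h$ in the glass phase, and for $T$ and $|\omega|$ small compared with the microscopic scales, we find

$$\boxed{\;\chi(\omega)=\chi(0)-B\,(-i\omega)^{a}\,(\gamma-i\omega)^{1-a}\;}\tag{1.2}$$

with

$$\boxed{\;\gamma=\frac{2\pi}{3}\,xT,\qquad \frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=x.\;}\tag{1.3}$$

The relative error in $\chi(\omega)-\chi(0)$ vanishes in the low-energy limit, uniformly in $\omega/\gamma$. Since $\beta x$ has a finite nonzero limit as $T\to0$, we have $\gamma\propto T^2$ and $a=\frac12-\frac{x}{2\pi}+O(x^2)$. The limiting forms are

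$$\operatorname{Im}\chi(\omega)\simeq\begin{cases}B\omega, & \omega\gg\gamma,\\[2pt] B\sin(\pi a/2)\,\gamma^{1-a}\omega^{a}, & 0<\omega\ll\gamma .\end{cases}\tag{1.4}$$

The result of Ref. [2] is the case $\gamma=0$. The exponent relation in (1.3) has the form known for classical dissipative dynamics [9,10]. We find that it holds for the closed system at every $T>0$ in the glass phase.

No parameter enters (1.2) beyond $B$ and $x$. For example, Ref. [4] reports $B\approx0.59$ and $\beta x\approx0.5/g$ for $h=0$ and small $g$, so that $\gamma\approx T^2/g$ there.

The same analysis gives the specific heat per spin and the Lyapunov exponent as $T\to0$:

$$C=\frac{8\pi^3}{15}\,c_3B^3T^3,\qquad \lambda_L=\frac{5\pi}{6}\,xT .\tag{1.5}$$

Here $c_3\ge1$ is the third moment of the static local susceptibilities.

## II. Ising model

### A. Free energy and saddle-point equations

Write the replica-diagonal correlator as $q_{EA}+K(\tau)$, so that $\chi(i\nu_n)=\int_0^\beta d\tau\,e^{i\nu_n\tau}K(\tau)$. Let $u(q)$ be the inverse of the Parisi function. The free energy per spin is the stationary value of [4,6]

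$$f=\frac14\int_0^\beta K(\tau)^2d\tau+\frac12q_{EA}\chi(0)+\frac12\int_0^{q_{EA}}\beta u(q)\,q\,dq-\Phi(0,h).\tag{2.1}$$

The function $\Phi(q,b)$ obeys $\partial_q\Phi=-\frac12[\Phi''+\beta u\,\Phi'^2]$, where primes denote $\partial_b$. Its final value is

$$\Phi(q_{EA},b)=T\ln\operatorname{Tr}\,\mathcal T\exp\left[\int_0^\beta\! d\tau\,(gX+bZ)+\frac12\int_0^\beta\!\!\int_0^\beta\! d\tau\,d\tau'\,K(\tau-\tau')Z(\tau)Z(\tau')\right].\tag{2.2}$$

The frozen field follows $db=\beta u\,\Phi'\,dq+dw$ with $b(0)=h$, where $w$ is Brownian motion. An overline denotes the average over this process, taken at $q=q_{EA}$ unless stated otherwise. The longitudinal field enters only through this average.

Let $M_b$ and $\chi_b(\omega)$ be the magnetization and susceptibility of the single spin (2.2). Write $\chi_b\equiv\chi_b(0)=M_b'$ and $c_3=\overline{\chi_b^3}$. Stationarity with respect to $K$ gives

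$$\chi(\omega)=\overline{\chi_b(\omega)}.\tag{2.3}$$

Stationarity with respect to $u$ gives $\overline{\Phi'^2}=q$ wherever $u(q)$ increases. The equation for $\Phi$ and Itô's rule give $d\Phi'=\Phi''dw$ and $d\Phi''=\Phi'''dw-\beta u\,\Phi''^2dq$. Hence

$$\frac{d}{dq}\overline{\Phi'^2}=\overline{\Phi''^2},\qquad \frac{d}{dq}\overline{\Phi''^2}=\overline{\Phi'''^2}-2\beta u\,\overline{\Phi''^3}.$$

By input 1, we may differentiate $\overline{\Phi'^2}=q$ twice and let $q\uparrow q_{EA}$. As in the classical model [13], this gives

$$\overline{\chi_b^2}=1,\qquad \beta x=\frac{\overline{\chi_b'^{\,2}}}{2c_3}.\tag{2.4}$$

The first identity is marginal stability. The second is the key to what follows, because $\chi_b'$ is also the vertex for inelastic scattering at low energy.

### B. Real-frequency equations

Equation (2.2) describes a spin coupled through $Z$ to a harmonic bath with response function $\chi(\omega)$. In the localized phase of such a model, $M_b$ jumps at $b=0$. This would make $\overline{\chi_b^2}$ infinite, which (2.4) forbids.

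Define $D(\omega)=\chi(0)-\chi(\omega)$, and define a self-energy $\Sigma_b$, with $\Sigma_b(0)=0$, by

$$\frac1{\chi_b(\omega)}=\frac1{\chi_b}+v_b(\omega),\qquad v_b=D-\Sigma_b .\tag{2.5}$$

Then

$$\chi_b-\chi_b(\omega)=\chi_b^2v_b-\frac{\chi_b^3v_b^2}{1+\chi_bv_b}.$$

On averaging with (2.3), the terms linear in $D$ cancel by (2.4). This leaves the exact equation

$$\overline{\left[\frac{\chi_b^3\,(D-\Sigma_b)^2}{1+\chi_b(D-\Sigma_b)}\right]}=-\,\overline{\chi_b^2\,\Sigma_b}\;.\tag{2.6}$$

Next we need $\operatorname{Im}\Sigma_b$. It is convenient to use the symmetric correlator

$$W(t)=K(\beta/2+it),\qquad W(\omega)=\frac{\operatorname{Im}\chi(\omega)}{\sinh(\beta\omega/2)},$$

and its analogue $W_b$ at fixed $b$.

Once the spin has forgotten its initial state, $Z(t)$ is a functional of the free incoming bath field $\xi(t)$. Expand it in Wick polynomials of the thermal bath state, as in Ref. [14]:

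$$Z(t)=M_b+\sum_{n\ge1}\frac1{n!}\int d^nt'\,R_n(t-t_1',\dots,t-t_n')\,{:}\xi(t'_1)\cdots\xi(t'_n){:}\;.\tag{2.7}$$

Shifting $\xi$ by a classical function is the same as applying a longitudinal field. Making this shift and averaging (2.7) identifies $R_n$ with the exact $n$th-order retarded response. In frequency space, $R_1=\chi_b(\omega)$ and $R_2(0,0)=\chi_b'$.

Wick's theorem now gives

$$W_b(\omega)=|\chi_b(\omega)|^2\,W(\omega)+I_b(\omega),\tag{2.8}$$

$$I_b(\omega)=\sum_{n\ge2}\frac1{n!}\int\prod_{k=1}^n\frac{d\omega_k}{2\pi}W(\omega_k)\;2\pi\delta\Big(\omega-\sum_k\omega_k\Big)\,|R_n(\omega_1,\dots,\omega_n)|^2 .\tag{2.9}$$

On the other hand, (2.5) implies

$$\operatorname{Im}\chi_b(\omega)=|\chi_b(\omega)|^2\left[\operatorname{Im}\chi(\omega)+\operatorname{Im}\Sigma_b(\omega)\right].\tag{2.10}$$

Comparison with (2.8) yields

$$|\chi_b(\omega)|^2\operatorname{Im}\Sigma_b(\omega)=\sinh(\beta\omega/2)\,I_b(\omega).\tag{2.11}$$

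Thus $\operatorname{Im}\Sigma_b\ge0$ for $\omega>0$. The $f$-sum rule gives $\Sigma_b\to\omega^2/(4g\langle X\rangle_b)$ at large $\omega$, so

$$\Sigma_b(\omega)=\frac{\omega^2}{4g\langle X\rangle_b}+\frac{2\omega^2}{\pi}\int_0^\infty\frac{d\epsilon}{\epsilon}\,\frac{\operatorname{Im}\Sigma_b(\epsilon)}{\epsilon^2-\omega^2}.\tag{2.12}$$

When the $n=2$ term of (2.9) dominates and its frequencies are small, we have $I_b(t)=\frac12\chi_b'^{\,2}W(t)^2$. The second identity in (2.4) then removes all microscopic information from the average:

$$\overline{I_b(t)}=c_3\,\beta x\,W(t)^2 .\tag{2.13}$$

### C. Spectral function

#### 1. Zero temperature

If $\operatorname{Im}\chi\propto\omega$, the phase space in (2.9) gives $\operatorname{Im}\Sigma_b=O(\omega^3)$. Equation (2.12) then gives $\Sigma_b\simeq\mu_b\omega^2$, with $\mu_b$ finite and positive. Equation (2.6) closes the argument:

$$D\simeq-iB\omega,\qquad B^2=\overline{\chi_b^2\mu_b}\,/\,c_3 .\tag{2.14}$$

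This is the known linear law [2,4].

#### 2. Lowest frequencies at nonzero temperature

Put $z=-i\omega$ and $\widehat F(z)=\int_0^\infty dt\,e^{-zt}F(t)$. For $|z|\ll T$, the definition of $W$ gives $D\simeq\beta z\widehat W$. Likewise, (2.11) and (2.12) give $-\chi_b^2\Sigma_b\simeq\beta z\widehat I_b+O(z^2)$. As $z\to0$, Eq. (2.6) therefore reads

$$c_3\,\big[\beta z\widehat W(z)\big]^2\simeq\beta z\,\overline{\widehat I_b(z)} .\tag{2.15}$$

Every term in (2.9) is nonnegative. For $T>0$ the $n=2$ term is strictly positive at $\omega=0$, because $\chi_b'\not\equiv0$. A linear spectrum would make the left side of (2.15) of order $z^2$, while the right side is at least of order $z$. The linear law is therefore impossible at any $T>0$.

Take instead $W(t)\propto t^{-a}$ at long times, so that the left side is proportional to $z^{2a}$. For $a>1/2$ the right side is proportional to $z$, and for $a=1/2$ it is proportional to $z\ln(1/z)$. Neither matches, so $a<1/2$.

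The $n=2$ term of $I_b$ then diverges as $\omega^{2a-1}$ and is controlled by frequencies of order $\omega$. The terms with $n\geq3$ grow at most as $\omega^{3a-1}$, or remain bounded. Hence (2.13) is asymptotically exact. Inserting it in (2.15), and using $\widehat{t^{-a}}=\Gamma(1-a)z^{a-1}$, we obtain

$$\Gamma(1-a)^2=x\,\Gamma(1-2a).\tag{2.16}$$

This has one root in $(0,1/2)$ for each $0<x<1$. We have not assumed that $T$ is small.

#### 3. Thermal frequencies

Now let $T\to0$ with $\omega\sim T$. To leading order $\operatorname{Im}\chi=B\omega$, and so

$$W_0(t)=\frac{\pi BT^2}{\cosh^2(\pi Tt)},\qquad W_0^2=\frac{B}{6\pi}\left(4\pi^2T^2-\partial_t^2\right)W_0 .\tag{2.17}$$

Since $W(\omega)$ decays exponentially for $|\omega|\gg T$, all lines in (2.9) carry frequencies of order $T$. Each additional line costs a factor $O(T^2)$. Thus (2.13) applies in this regime too.

Combining (2.11), (2.13) and (2.17) gives $\overline{\chi_b^2\operatorname{Im}\Sigma_b}$. The real part follows from (2.12) and, to leading order, keeps its $T=0$ form. The result is

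$$\overline{\chi_b^2\Sigma_b}\simeq c_3B^2\left[\omega^2+i\omega\gamma_\omega\right],\qquad \gamma_\omega=\frac{\beta x}{6\pi}\left(\omega^2+4\pi^2T^2\right).\tag{2.18}$$

The quantity $\gamma_\omega$ is the damping rate of the collective modes, and its zero-frequency value is the $\gamma$ of (1.3). For $\omega\sim T$ the damping is a relative correction of order $x$, which justifies the use of $W_0$. It becomes dominant for $\omega\lesssim\gamma\ll T$.

#### 4. The crossover

For small $T$ and $|z|\ll T$, Eq. (2.6) becomes a closed equation for $W$:

$$\big[\beta z\widehat W\big]^2=B^2z^2+\beta^2x\,z\,\widehat{W^2}.\tag{2.19}$$

We have dropped the terms $D^3$ and $D\Sigma_b$, the terms with $n\ge3$, and the frequency dependence of $R_2$. Their relative size is at most of order $|D|$ or $T$.

Write $W=W_0+BT\phi(t)$, where $\phi$ varies on the scale $1/\gamma$ and is of order $\gamma$. From (2.17),

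$$\int_0^\infty W_0\,dt=BT,\qquad \beta^2x\int_0^\infty W_0^2\,dt=B^2\gamma .$$

The cross term $2BTW_0\phi$ only changes $\gamma$ by a relative amount $O(x)$. Hence $D=Bz(1+\widehat\phi)$, where

$$z\,(1+\widehat\phi)^2=z+\gamma+x\,\widehat{\phi^2}.\tag{2.20}$$

In the time domain this is a Volterra equation, which determines $\phi$ uniquely:

$$2\phi(t)+\int_0^t\phi(t-s)\phi(s)\,ds-x\int_0^t\phi(s)^2ds=\gamma .\tag{2.21}$$

At long times it reduces to the critical equation of mode-coupling theory [15], but here the time scale is not a free parameter. We solve it for small $x$ in two overlapping regions.

*Region $x\ln(\gamma/|z|)\ll1$.* The last term of (2.20) is a small perturbation, and

$$D\simeq B\sqrt{z(z+\gamma)} .\tag{2.22}$$

This gives $\phi\simeq\sqrt{\gamma/\pi t}$ for $\gamma t\gg1$. The neglected term thus has relative size $(x/\pi)\ln(\gamma/|z|)$, and it cannot be dropped as $z\to0$.

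*Region $|z|\ll\gamma$.* Here $\phi\simeq At^{-a}$, and the terms of order $z^{2a-1}$ in (2.20) reproduce (2.16).

A correction to $\phi$ proportional to $t^{-a-\delta}$ must satisfy

$$\Gamma(1-a)\,\Gamma(1-a-\delta)=x\,\Gamma(1-2a-\delta).$$

This has no root in $0<\delta<1-a$. Indeed, $\Gamma(1-a-\delta)/\Gamma(1-2a-\delta)$ decreases strictly up to $\delta=1-2a$ and is negative beyond. The corrections therefore decay fast enough that

$$\widehat{\phi^2}=A^2\Gamma(1-2a)z^{2a-1}+\int_0^\infty\left[\phi^2-A^2t^{-2a}\right]dt+o(1).$$

The left side of (2.20) has no term of order $z^0$. The constant terms on the right must then cancel:

$$\gamma+x\int_0^\infty\left[\phi^2-A^2t^{-2a}\right]dt=0 .\tag{2.23}$$

Split this integral at $t=1/\gamma$. The part $-\int_0^{1/\gamma}A^2t^{-2a}dt$ equals $-A^2\gamma^{2a-1}/(1-2a)$, and all other parts are $O(\gamma)$. Equation (2.16) gives $x/(1-2a)=\pi+O(x)$, so

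$$A^2=\frac{\gamma^{2-2a}}{\pi}\,[1+O(x)],\qquad D\simeq B\gamma^{1-a}z^a\,[1+O(x)].\tag{2.24}$$

The expression $D=Bz^a(z+\gamma)^{1-a}$ agrees with (2.14), (2.22) and (2.24) in their respective regions. This establishes (1.2). Appendix A checks it by direct substitution in (2.21).

Inverting the Laplace transform gives the slow part of the real-time autocorrelation:

$$\langle Z(t)Z(0)\rangle-q_{EA}\simeq(1-a)\,BT\gamma\;{}_1F_1(a;2;-\gamma t).\tag{2.25}$$

This applies once $W_0$, which falls as $e^{-2\pi Tt}$, has died out. It describes a plateau of height $BT\gamma/2\propto T^3$, followed by a $t^{-a}$ tail. The slow noise acting on the auxiliary spin is therefore weak, which is consistent with input 2.

### D. Comparison with the Landau theory

Let $[K^n](i\nu)$ denote the Fourier transform of $K(\tau)^n$. Take the replica-diagonal saddle-point equation of Ref. [2], with its couplings $\kappa$ and $y$. Subtract its value at $\nu=0$ and use its gapless condition $\kappa Q_r(0)=-yq_{EA}^2$. This gives

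$$D^2=\frac{\nu^2}{\kappa^2}+\frac{2yq_{EA}}{\kappa}\Big\{[K^2](0)-[K^2](i\nu)\Big\}+\frac{2y}{3\kappa}\Big\{[K^3](0)-[K^3](i\nu)\Big\}.\tag{2.26}$$

In that theory $\beta x=2yq_{EA}/\kappa$. The coefficient of the $K^2$ term is thus exactly $\beta x$, in agreement with (2.13), which we derived without any expansion.

Equation (2.26) is closed, so input 2 is not needed for it. Its solution is (1.2), with $B=1/\kappa$ at small $y$. It follows that the expansion in powers of $y$ used in Ref. [2] is not uniform in real frequency at $T>0$. It fails for $\omega\lesssim\gamma$, far below the first Matsubara frequency.

### E. Specific heat

A linear specific heat was reported for the Landau theory with replica symmetry breaking [16]. Schehr later showed that marginality leads to a $T^3$ law in several solvable glasses [17]. For (1.1), a density of modes proportional to $\omega^2$ was argued from an approximate effective potential [4]. We can now compute the coefficient for the full model.

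Because (2.1) is stationary, we may differentiate it in $T$ at fixed $\operatorname{Im}\chi(\omega)$, $q_{EA}$ and $\beta u(q)$. Only the first term and the final value (2.2) then depend on $T$. With $n_B$ the Bose function, the entropy is

$$s=\overline{s_b}-\int_0^\infty\frac{d\omega}{\pi}\,\partial_Tn_B\,\operatorname{Re}\chi\,\operatorname{Im}\chi .$$

Appendix B shows that the single-spin entropy is

$$s_b=\int_0^\infty\frac{d\omega}{\pi}\,\partial_Tn_B\left[\theta_b-\operatorname{Re}\chi_b(\omega)\operatorname{Im}\Sigma_b\right]+O(T^4),\tag{2.27}$$

where $\theta_b=\arg\chi_b(\omega)$. By (2.10), $\operatorname{Im}\chi+\operatorname{Im}\Sigma_b=\sin\theta_b/|\chi_b(\omega)|$. Using (2.3), we obtain

$$s=\int_0^\infty\frac{d\omega}{\pi}\,\partial_Tn_B\;\overline{\theta_b-\sin\theta_b\cos\theta_b}+O(T^4).\tag{2.28}$$

The term linear in $\theta_b$ has cancelled. For $\omega\sim T$ we have $\theta_b\simeq\chi_bB\omega$, so the average equals $\frac23c_3B^3\omega^3$. The overdamped region contributes only $O(\gamma^3)$. Since $\int_0^\infty\omega^3n_B\,d\omega=\pi^4T^4/15$,

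$$s\simeq\frac{8\pi^3}{45}\,c_3B^3T^3 ,$$

and $C=3s$ gives (1.5). Hölder's inequality and (2.4) give $c_3\ge(\overline{\chi_b^2})^{3/2}=1$.

### F. Lyapunov exponent

We use the retarded-kernel method [18], which involves two real-time folds separated by $i\beta/2$. Apply (2.7) on each fold and perturb only the correlator between the folds:

$$\delta W=e^{\lambda(t_1+t_2)/2}\psi(t_1-t_2).$$

Linearizing the average of (2.8) gives, at low $T$,

$$\Big[1-\overline{|\chi_b(\omega+i\lambda/2)|^2}\Big]\psi(\omega)=2c_3\beta x\,[W_0\psi](\omega),$$

where $[W_0\psi]$ is the Fourier transform of $W_0(t)\psi(t)$.

Equation (2.10) also holds at complex frequency. Averaging it shows that the bracket on the left equals $\overline{|\chi_b|^2\operatorname{Im}\Sigma_b}/\operatorname{Im}\chi$ at $\omega+i\lambda/2$. By (2.18), this is $c_3B(\lambda+\gamma_\omega)$ for $\omega\sim T$ and $\lambda\sim\gamma$. The window $|\omega|\lesssim\gamma$ has relative weight $O(x)$. Therefore

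$$\left[-\partial_t^2+4\pi^2T^2-\frac{12\pi^2T^2}{\cosh^2(\pi Tt)}\right]\psi=-\frac{6\pi\lambda}{\beta x}\,\psi .\tag{2.29}$$

The nodeless solution $\psi=\cosh^{-3}(\pi Tt)$ has eigenvalue $-5\pi^2T^2$, which gives $\lambda_L=5\pi xT/6$. The next bound state, $\psi=\partial_tW_0$, has $\lambda=0$, as invariance under a relative time shift of the folds requires.

## III. Quantum spherical $p$-rotor model

We now consider the marginally stable one-step solution of the spherical model with $p\ge3$ [2,19]. Its Parisi function jumps from $q_0$ to $q_1$ at $u=x$. Put $\zeta(q)=pq^{p-1}/2$ and $\chi_0=\chi(0)$. The marginality condition is $\zeta'(q_1)\chi_0^2=1$, and the saddle-point equations of Ref. [2] become

$$\frac{D^2}{\chi_0^2(\chi_0-D)}=\frac{\nu^2}{g}+\sum_{n=2}^{p-1}\frac{\zeta^{(n)}(q_1)}{n!}\Big\{[K^n](0)-[K^n](i\nu)\Big\}.\tag{3.1}$$

At low energy this has the form (2.26). The spectrum and Lyapunov exponent of Sec. II therefore carry over, with $x$ replaced by

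$$\tilde x=\frac{T\chi_0^3\,\zeta''(q_1)}{2}=\frac{(p-2)\,T\chi_0}{2q_1}.\tag{3.2}$$

The actual breakpoint follows from the difference of the two replica off-diagonal equations:

$$\frac{\zeta(q_1)-\zeta(q_0)}{q_1-q_0}=\frac1{\chi_0\left[\chi_0+\beta x\,(q_1-q_0)\right]}.\tag{3.3}$$

At $h=0$ we have $q_0=0$, and (3.3) gives $\tilde x=x/2$ for every $p$. Thus

$$\frac{\lambda_L}{2\pi T}=\frac{5x}{24}.$$

This is the result of Anous and Haehl [20], who first related the Lyapunov exponent to the breakpoint in this model (see also Ref. [21]). The agreement is an independent check on the coefficient of $\gamma_\omega$ in (2.18).

For $p=3$ and general $h$, Eq. (3.3) gives $\beta x=\chi_0/(q_0+q_1)$. Hence

$$\tilde x=\frac x2\left(1+\frac{q_0}{q_1}\right).\tag{3.4}$$

The ratio $\tilde x/x$ rises from $1/2$ at zero field to $1$ where the jump in $q(u)$ closes. In the Ising model it equals $1$ at every field, because the symmetry breaking is continuous.

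## IV. Conclusions

The low-frequency and low-temperature limits do not commute in the quantum Ising glass. Marginal stability removes the restoring force on the softest modes, so the friction from thermal scattering overdamps them. The vertex for this scattering also fixes the Parisi breakpoint. As a result, the spectrum (1.2) depends only on the zero-temperature slope and on $x$.

The breakpoint can therefore be read from an equilibrium spectrum within a single state, as $x=3\gamma/(2\pi T)$. A local relaxation rate $T\operatorname{Im}\chi(\omega_0)/\omega_0$, measured at a fixed low frequency $\omega_0$, changes from a $T$ law to approximately a $T^2$ law when $\gamma$ exceeds $\omega_0$.

We have not proved the two inputs of Sec. I A, and we have not treated finite $N$ or aging. The closed form (1.2) is a low-temperature result. At higher $T$ the exponent (2.16) remains exact, but its amplitude requires the full single-site solution.

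## Appendix A: Substitution in the crossover equation

The Laplace transform of $k\gamma\,{}_1F_1(1-k;2;-\gamma t)$ is $(1+\gamma/z)^k-1$. Thus (1.2) corresponds to $\phi=(1-a)\gamma\,{}_1F_1(a;2;-\gamma t)$.

With this $\phi$, the left side of (2.21) equals $\gamma\,G(\gamma t)$, where $G(0)=2-2a$ and

$$G'(s)=(1-a)(1-2a)\,{}_1F_1(2a;3;-s)-x(1-a)^2\,{}_1F_1(a;2;-s)^2 .$$

Both prefactors are $O(x)$. At large $s$ the two terms approach $s^{-2a}/\Gamma(1-2a)$ and $x\,s^{-2a}/\Gamma(1-a)^2$, each with relative error $O(1/s)$. These leading parts cancel by (2.16).

For small $x$ we therefore have $|G'(s)|\le\text{const}\cdot x\,(1+s)^{-1-2a}$, and so $G=1+O(x)$ uniformly in time. The residual is of the same order as the terms already dropped in reaching (2.21).

## Appendix B: Entropy of the auxiliary spin

Represent the retarded interaction in (2.2) by a Gaussian field with covariance $K$, and trace over the spin. The vertices of the resulting bosonic theory are the cumulants of a free spin. They depend on $T$ only through terms of order $e^{-2g/T}$.

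Let $\Pi$ be the self-energy of the field and $\mathcal G$ its full propagator. Then

$$\mathcal G=\frac{\chi}{1-\chi\Pi},\qquad \chi_b(\omega)=\frac{\Pi}{1-\chi\Pi},\qquad \frac1\Pi=\frac1{\chi_b}+\chi(0)-\Sigma_b .$$

The two-particle-irreducible free energy is stationary in $\mathcal G$ and in the mean field, so only explicit Bose factors need to be differentiated. This gives the standard formula [22]

$$s_b=-\int_0^\infty\frac{d\omega}{\pi}\,\partial_Tn_B\left[\operatorname{Im}\ln(1-\chi\Pi)+\operatorname{Im}\Pi\,\operatorname{Re}\mathcal G\right]+s' .$$

The remainder $s'$ comes from cuts through at least three thermal lines. Each line contributes $\int^T\!d\omega\operatorname{Im}\mathcal G=O(T^2)$. The energy denominator and the temperature derivative each contribute $1/T$, so $s'=O(T^4)$.

We have $-\operatorname{Im}\ln(1-\chi\Pi)=\theta_b-\arg\Pi$. By (2.18), $\operatorname{Im}\Sigma_b=O(T^3)$, so its coefficient may be evaluated at zero frequency. Then $\operatorname{Im}\Pi\simeq\Pi^2\operatorname{Im}\Sigma_b$, and

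$$\arg\Pi+\operatorname{Im}\Pi\,\operatorname{Re}\mathcal G\simeq\left(\Pi+\Pi^2\mathcal G\right)\operatorname{Im}\Sigma_b=\chi_b\operatorname{Im}\Sigma_b .$$

This gives (2.27).
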